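# Universal Lower Bounds for Submatrix Detection without Logarithmic Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

Submatrix detection asks whether an $n\times n$ matrix of samples from $\mathcal Q$ hides a $k\times k$ principal minor of samples from $\mathcal P$. Brennan, Bresler and Huleihel derived universal lower bounds for this problem from the planted clique conjecture. Their large deviation hypothesis essentially forces the likelihood ratio to be bounded, and it costs a factor of $\log n$ in KL divergence even for Gaussians.

We remove both restrictions. Assuming the planted clique conjecture for $k=o(\sqrt n)$ at any one edge density, we show that detection is hard whenever the Rényi divergences satisfy
$$D_\alpha(\mathcal P\|\mathcal Q)=o\big(\alpha\cdot\min\{1,n^2/k^4\}\big)$$
up to some order $\alpha=\omega(\sqrt{\log n})$. For a broad class of pairs and every $k=\Omega(\sqrt n)$, this places the computational barrier exactly at $d_{\rm KL}\asymp n^2/k^4$. It gives hardness of Gaussian biclustering for every mean $\mu=o(\min\{1,n/k^2\})$, and of planted dense subgraph with density ratios as large as $\exp(o(\sqrt{\log n}))$. The main step is a reduction that turns the codegrees of a planted clique instance into independent Gaussians while losing only a constant factor of signal.

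## 1 Introduction

Gaussian biclustering and planted dense subgraph are two cases of one problem: detecting a small block of entries with law $\mathcal P$ in a large matrix of entries with law $\mathcal Q$. Planted clique lower bounds for these two cases were proved in [MW15, HWX15, BBH18]. Brennan, Bresler and Huleihel [BBH19] extended them to all pairs $(\mathcal P,\mathcal Q)$ whose log-likelihood ratio satisfies a large deviation principle (LDP), and asked whether this hypothesis can be relaxed.

The hypothesis comes from the way these reductions work. Each block of the output is generated from one edge of the input, and an edge at density $p$ has likelihood ratio at most $1/p$. Blocks must obey the same bound outside an event of polynomially small probability. For Gaussians this forces $\mu=O(1/\sqrt{\log n})$. For planted dense subgraph it limits the ratio of the two densities to a constant and requires the conjecture at smaller and smaller $p$. The more recent entrywise reductions of [LBP25], which start from a Gaussian source, also incur polylogarithmic losses.

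**Question 1.1.** *Does planted clique at a single density imply lower bounds for pairs with unbounded likelihood ratios, and can these bounds be tight up to constant factors?*

We answer both parts affirmatively, using a second source of signal in the graph. In an $N$-vertex graph with a planted $k$-clique, the number of common neighbors of two clique vertices is shifted by about $k/\sqrt N$ standard deviations. This shift is $o(1)$, but it is a *Gaussian* shift. A Gaussian shift $\mu$ has likelihood ratio $\exp(\Omega(\mu\sqrt{\log N}))$ on events of polynomially small probability, which can be far more than any edge has. The obstacle is that the $N^2$ codegrees are dependent, and most of our work goes into making them independent.

### 1.1 Techniques for Average-Case Reductions

- **Moment matching under a random rotation.** We map each bit to a variable that matches only four moments of a shifted Gaussian, which allows a shift of constant size. A random rotation then hides the remaining discrepancy in total variation and produces a spiked covariance model. Such rotations were introduced for sparse PCA in [BBH18, BB19], where they follow a rejection kernel that loses $\sqrt{\log n}$. Our analysis uses Lindeberg's replacement method.
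- **Sequential regression.** We split the spiked covariance data into many weak copies and regress each copy on the sum of the earlier ones. This gives a matrix with independent Gaussian noise. The first reduction from spiked covariance to spiked Wigner models is due to Bresler and Harbuzova [BH25], who use Gram–Schmidt perturbation and work at polynomial precision. We need constant-factor precision, and give a direct proof based on the innovations form of Gaussian filtering.
- **Rényi kernels.** We map a bit and a Gaussian to any pair whose Rényi divergences grow slowly. This is an algorithmic version of Blackwell's comparison theorem [Bla53]. Similar growth conditions and comparisons of power functions appear in differential privacy [BDRS18, DRS22].

### 1.2 Outline of the Paper

Section 2 defines the problems and Section 3 states the results. Section 4 contains two preliminary reductions. Section 5 constructs the Gaussian instance and Section 6 constructs Rényi kernels. Section 7 proves the main theorem, and Section 8 treats examples. Section 9 describes what remains open.

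### 1.3 Notation

A *standard Gaussian* matrix has i.i.d. $\mathcal N(0,1)$ entries. We write $\varphi$ for the standard normal density and $\bar\Phi$ for its upper tail. For $\mathcal P\ll\mathcal Q$, let $L=d\mathcal P/d\mathcal Q$ and $d_{\rm KL}=d_{\rm KL}(\mathcal P\|\mathcal Q)$. For $\alpha>1$, let
$$D_\alpha=D_\alpha(\mathcal P\|\mathcal Q)=\frac1{\alpha-1}\log\mathbb E_{\mathcal Q}[L^\alpha].$$
This quantity is nondecreasing in $\alpha$ and additive over products. Also $d_{\rm KL}\le D_2=\log(1+\chi^2)$. The letter $C$ denotes constants that may change from line to line.

## 2 Submatrix Problems and Conditions for Universality

For $S\subseteq[n]$, let $\mathcal M_n(\mathcal P,\mathcal Q,S)$ be the law of an $n\times n$ matrix with independent entries, distributed as $\mathcal P$ on $S\times S$ and as $\mathcal Q$ elsewhere. Let $\mathcal M_n(\mathcal P,\mathcal Q,k)$ be the mixture over a uniformly random $k$-set $S$.

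**Definition 2.1.** $\mathrm{SSD}(n,k,\mathcal P,\mathcal Q)$ is the problem of testing $H_0:\mathcal Q^{\otimes n\times n}$ against $H_1:\mathcal M_n(\mathcal P,\mathcal Q,k)$.

The pair $(\mathcal P,\mathcal Q)$ may depend on $n$. It is *computable* if $\mathcal P\ll\mathcal Q$ and there are $\mathrm{poly}(n)$-time oracles that sample from $\mathcal Q$ and evaluate $L$. We use the computational model of [BBH19]: an algorithm is a sequence of randomized procedures, one for each $n$, which know the parameters, can call these oracles and can evaluate explicit real expressions. We also allow Gaussian sampling.

The *advantage* of a test $\mathcal A$ is $\mathbb P_{H_1}[\mathcal A=1]-\mathbb P_{H_0}[\mathcal A=1]$. A problem is *hard* if every polynomial-time test has advantage at most $o(1)$. Equivalently, its asymptotic Type I+II error is at least one.

The problem $\mathrm{PDS}(n,k,p_1,p_0)$ is to distinguish $\mathcal G(n,p_0)$ from the same graph with a copy of $\mathcal G(k,p_1)$ planted on a random $k$-set. Planted clique is $\mathrm{PC}(n,k,p)=\mathrm{PDS}(n,k,1,p)$.

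**Conjecture 2.2 (PC conjecture at density $p$).** $\mathrm{PC}(n,k,p)$ is hard for every sequence $k=o(\sqrt n)$.

This is the form used in [BB20]. The conjecture displayed in [BBH19] covers only $k\le n^{1/2-\epsilon}$, but the proof of the main theorem there invokes it for general $k=o(\sqrt n)$. Our improvements rely on this form as well.

**The LDP in terms of Rényi divergence.** The hypotheses of [BBH19] concern
$$E_{\mathcal P}(m)=\sup_\lambda\{\lambda m-\log\mathbb E_{\mathcal P}[L^\lambda]\}.$$
For $m\ge d_{\rm KL}$ the supremum may be restricted to $\lambda>0$, where the objective equals $\lambda(m-D_{1+\lambda})$. Since $D_{1+\lambda}\ge0$,
$$E_{\mathcal P}(m)>mA\quad\Longrightarrow\quad D_{1+A}\le m.\tag{1}$$

For $k=\Omega(\sqrt n)$, their main theorem assumes $E_{\mathcal P}(m)=\omega(m\log n)$ for some $d_{\rm KL}\le m=o(n^2/k^4)$. By (1), this requires $D_\alpha=o(n^2/k^4)$ at an order $\alpha=\omega(\log n)$. For $k=o(\sqrt n)$, it requires $D_\alpha$ to be bounded by a constant at an order $\Omega(\log n)$.

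## 3 Summary of Results

Our main theorem lowers the order from $\log n$ to any $\omega(\sqrt{\log n})$, and allows $D_\alpha$ to grow linearly in $\alpha$.

**Theorem 3.1 (Main Computational Lower Bounds).** *Assume the PC conjecture at one density $p\in(0,1)$. Let $(\mathcal P,\mathcal Q)$ be computable, let $A_n=\omega(\sqrt{\log n})$ and let $\epsilon_n\to0$. Then $\mathrm{SSD}(n,k,\mathcal P,\mathcal Q)$ is hard if either of the following holds.*

1. *$D_\alpha\le\epsilon_n\,\alpha\cdot\min\{1,n^2/k^4\}$ for all $\alpha\in[2,A_n]$.*
2. *$k=o(\sqrt n)$ and $D_\alpha\le b+\epsilon_n\alpha$ for all $\alpha\in[2,A_n]$, where $0\le b<\frac12\log p^{-1}$ is a constant.*

By (1), the first case contains the first case of the main theorem of [BBH19]. Their second case is stated with the threshold $\log p^{-1}$. Their reduction first changes the density to $\sqrt p$, so its analysis supports the threshold $\frac12\log p^{-1}$. Our second case covers every constant below this value.

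The theorem rests on the following unconditional reduction, which preserves the planted set.

**Theorem 3.2 (Gaussianization without Logarithmic Loss).** *There are absolute constants $c,C>0$ such that the following holds for all large $N$. Let $0<p_0<p_1\le1$, let $1\le k\le\sqrt N$, and let*
$$0\le\mu\le c\,(p_1-p_0)^2\,k/\sqrt N.$$
*There is a $\mathrm{poly}(N)$-time map that, for every $S$ with $|S|\in\{0,k\}$, sends $\mathcal M_N(\mathrm{Bern}(p_1),\mathrm{Bern}(p_0),S)$ to within total variation $C(k^2/N+N^{-1/4})$ of $\mathcal M_N(\mathcal N(\mu,1),\mathcal N(0,1),S)$.*

### 3.1 A Universality Class with an Exact Barrier

The corollaries below assume the PC conjecture at any one density, for example $p=1/2$.

**Definition 3.3 (Universality Class UC-R).** A computable pair is in UC-R if $d_{\rm KL}=O(1)$ and there are a constant $C$ and a sequence $A_n=\omega(\sqrt{\log n})$ such that $D_\alpha\le C\alpha\, d_{\rm KL}$ for all $\alpha\in[2,A_n]$.

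**Corollary 3.4 (Exact Barrier).** *Let $(\mathcal P,\mathcal Q)$ be in UC-R and let $k=\Omega(\sqrt n)$. Then $\mathrm{SSD}(n,k,\mathcal P,\mathcal Q)$ is hard if $k^4d_{\rm KL}/n^2\to0$. It is solvable in polynomial time with vanishing error if $k^4d_{\rm KL}/n^2\to\infty$.*

**Corollary 3.5 (Biclustering).** *For every $k$, $\mathrm{SSD}(n,k,\mathcal N(\mu,1),\mathcal N(0,1))$ is hard if $\mu=o(\min\{1,n/k^2\})$.*

For Gaussians, the LDP of [BBH19] requires $\mu$ to be smaller by a factor of $\sqrt{\log n}$.

**Corollary 3.6 (Planted Dense Subgraph).** *Let $R>1$ and $q$ depend on $n$. Then $\mathrm{PDS}(n,k,Rq,q)$ is hard if either*

1. *$k=o(\sqrt n)$, $q\to0$ and $\log R=o(\sqrt{\log(1/q)})$; or*
2. *$\Lambda:=q\max\{1,k^4/n^2\}\to0$ and $\sqrt{\log n}\cdot\log R=o(\log(1/\Lambda))$.*

*In particular, densest $k$-subgraph has no polynomial-time approximation within any factor $\exp(o(\sqrt{\log n}))$.*

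If $\Lambda\le n^{-\epsilon}$, the second case allows every ratio $R=\exp(o(\sqrt{\log n}))$. The reductions of [HWX15, BBH19] treat constant $R$ and need a clique density that depends on $\epsilon$. For densest $k$-subgraph, polynomial-time hardness of planted clique was known to exclude constant factors [AAMMW11]. The larger factors in [AAMMW11, MRS21] assume quantitatively stronger bounds on the running time.

## 4 Preliminary Reductions in Total Variation

We use the triangle, data-processing and tensorization inequalities for $d_{\rm TV}$ throughout. We also use *bit splitting*. Given $q_1,q_2\in(0,1)$, map the bit $1$ to $(1,1)$. Map the bit $0$ to a sample of $\mathrm{Bern}(q_1)\otimes\mathrm{Bern}(q_2)$ conditioned not to equal $(1,1)$. This sends $\mathrm{Bern}(q_1q_2)$ to $\mathrm{Bern}(q_1)\otimes\mathrm{Bern}(q_2)$.

The first lemma is the diagonal-planting step of [BBH19]. We include a short proof.

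**Lemma 4.1 (Graphs to Matrices).** *Fix $p\in(0,1)$. Let $q=\sqrt p$, $N_0=\lfloor qN/2\rfloor$ and $k=o(\sqrt N)$. A polynomial-time map sends the two hypotheses of $\mathrm{PC}(N_0,k,p)$ to within total variation $o(1)$ of the two hypotheses of $\mathrm{SSD}(N,k,\mathrm{Bern}(1),\mathrm{Bern}(q))$.*

*Proof.* Split each edge indicator with $q_1=q_2=q$ and place the two bits at $(i,j)$ and $(j,i)$. Put ones on the diagonal. Add $N-N_0$ new indices, with independent $\mathrm{Bern}(q)$ off-diagonal entries. Draw $t\sim\mathrm{Bin}(N,q)$, set $(t-N_0)_+$ of the new diagonal entries to one, and set the others to zero. Finally, permute the indices uniformly at random.

Condition on the final position $S$ of the clique, with $S=\emptyset$ under $H_0$. The off-diagonal entries have the right law and are independent of the diagonal. The diagonal equals one on $S$, is exchangeable off $S$, and contains $\max\{t,N_0\}$ ones. Since $\mathbb P[t<N_0]=o(1)$, it remains to compare $\mathrm{Bin}(N,q)$ with $k+\mathrm{Bin}(N-k,q)$.

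By unimodality, a unit shift changes $\mathrm{Bin}(N-k,q)$ in total variation by its largest atom, which is $O(N^{-1/2})$. The two laws are therefore within $O(k/\sqrt N)=o(1)$. ∎

The next lemma removes all divisibility constraints and handles arbitrarily small $k$. It is related to the embedding argument of Hirahara and Shimizu [HS24].

**Lemma 4.2 (Shrinking the Submatrix).** *Let $(\mathcal P,\mathcal Q)$ be computable, $K\le n$ and $k=o(K)$. If $\mathrm{SSD}(n,K,\mathcal P,\mathcal Q)$ is hard, then so is $\mathrm{SSD}(n,k,\mathcal P,\mathcal Q)$.*

*Proof.* Suppose $\mathcal A$ has advantage at least $\varepsilon>0$ at size $k$ for infinitely many $n$. We may assume that $\mathcal A$ begins by permuting the indices at random. Given a matrix $Y$, let $\pi_j$ be the acceptance probability of $\mathcal A$ when the leading $j\times j$ minor of $Y$ is kept and all other entries are resampled from $\mathcal Q$. Let $J=\lceil n\sqrt{k/K}\rceil=o(n)$.

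Under $H_0$, the sequence $(\pi_j)$ is a martingale. Consider the conditional expectations of $\pi_n-\pi_0$ given each of $\lfloor n/J\rfloor$ disjoint $J\times J$ principal minors. They are projections onto mutually orthogonal subspaces, and each has the law of $\pi_J-\pi_0$. Bessel's inequality gives $\mathrm{Var}(\pi_J)\le1/\lfloor n/J\rfloor$. By Doob's inequality, $\max_{j\le J}|\pi_j-\pi_0|<\varepsilon/8$ with probability $1-o(1)$.

Now suppose that $Y$ has a planted set of size $K$, and let $\tau$ be its $k$th smallest element. Then $\mathbb E\tau=k(n+1)/(K+1)$, so $\tau\le J$ with probability $1-o(1)$. Keeping the first $\tau$ indices leaves exactly $k$ planted ones. Hence $\mathbb E\pi_\tau\ge\pi_0+\varepsilon$, and so $\mathbb P[\pi_\tau\ge\pi_0+\varepsilon/2]\ge\varepsilon/2$.

Estimate each of $\pi_0,\dots,\pi_J$ using $n$ runs of $\mathcal A$. With probability $1-o(1)$, all estimates are accurate to $\varepsilon/16$. Accept if some estimate exceeds that of $\pi_0$ by at least $\varepsilon/4$. This test has advantage at least $\varepsilon/2-o(1)$ at size $K$, a contradiction. ∎

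## 5 Gaussianization without Logarithmic Loss

This section proves Theorem 3.2. Throughout, $N$ is large, $k\le\sqrt N$, $d=9N$ and $T=2N^2$.

> **Algorithm** BERNOULLI-TO-GAUSSIAN
>
> *Input:* $B\in\{0,1\}^{N\times N}$.
>
> 1. Apply the kernel of Lemma 5.1 to each entry. Append $8N$ standard Gaussian columns to obtain $X^0\in\mathbb R^{N\times d}$.
> 2. Set $X=X^0O$, where $O$ is a Haar-distributed $d\times d$ orthogonal matrix.
> 3. Draw standard Gaussian $N\times d$ matrices $Z_1,\dots,Z_T$, and let $\bar Z$ be their average. Set $Y_t=X/\sqrt T+Z_t-\bar Z$ and $U_t=Y_1+\dots+Y_t$.
> 4. For each $T/2\le t<T$, check that $U_tU_t^\top\succeq\frac{TN}2I$. If a check fails, output the zero matrix. Otherwise, with fresh standard Gaussian $N\times N$ matrices $Z_t'$, set
> $$\Delta_t=Y_{t+1}U_t^\top(U_tU_t^\top)^{-1}+Z_t'\Big(\tfrac2{TN}I-(U_tU_t^\top)^{-1}\Big)^{1/2}.$$
> Output $G=\sqrt N\sum_{t=T/2}^{T-1}\Delta_t$.

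### 5.1 Moment Matching under a Random Rotation

**Lemma 5.1 (Moment Matching).** *There is an absolute constant $c_0\in(0,1]$ with the following property. For $\theta=c_0(p_1-p_0)$, there is a kernel that sends $\mathrm{Bern}(p_0)$ to $\mathcal N(0,1)$ and sends $\mathrm{Bern}(p_1)$ to a law $\nu$. The law $\nu$ has density at most $2\varphi$ and the same first four moments as $\mathcal N(\theta,1)$.*

*Proof.* Let $h$ be a polynomial of degree at most four on $[-1,1]$, extended by zero, such that
$$\int x^jh(x)\varphi(x)\,dx=\mathbb E(\theta+g)^j-\mathbb Eg^j\qquad(0\le j\le4),$$
where $g\sim\mathcal N(0,1)$. This linear system has a fixed invertible Gram matrix, and its right-hand side is $O(\theta)$. Thus $\|h\|_\infty\le p_1-p_0$ if $c_0$ is small enough.

On inputs $1$ and $0$, respectively, sample from the densities
$$\Big(1+\frac{(1-p_0)h}{p_1-p_0}\Big)\varphi\qquad\text{and}\qquad\Big(1-\frac{p_0h}{p_1-p_0}\Big)\varphi.$$
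Their $p_0$-mixture is $\varphi$, and their $p_1$-mixture is $(1+h)\varphi$. ∎

Both densities are at most $2\varphi$, so rejection sampling with $N$ attempts implements the kernel up to a negligible error of $2^{-N}$.

Let $\mathcal W_k(m)$ be the Wishart law of $ZZ^\top$, where $Z$ is a standard Gaussian $k\times m$ matrix. The next lemma says that adding a Wishart matrix makes every test function smooth.

**Lemma 5.2 (Wishart Smoothing).** *Let $m\ge5N$ and $W\sim\mathcal W_k(m)$. Let $f$ be a measurable $[0,1]$-valued function on symmetric $k\times k$ matrices. Then $F(M)=\mathbb Ef(M+W)$ is five times continuously differentiable, and for $1\le j\le5$ and symmetric $H_1,\dots,H_j$,*
$$|D^jF(M)[H_1,\dots,H_j]|\le\prod_{i=1}^j\frac{\|H_i\|_F}{\sqrt N}.$$

*Proof.* First consider any $m\ge N$. The density of $\mathcal W_k(m)$ is $w(W)\propto(\det W)^{(m-k-1)/2}e^{-\operatorname{tr}W/2}$, which vanishes to high order at the boundary of the positive cone. Integration by parts gives
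$$\mathbb E(\partial_H\log w)^2=-\mathbb E\,\partial_H^2\log w=\tfrac{m-k-1}2\,\mathbb E\operatorname{tr}(W^{-1}HW^{-1}H).$$
The second-moment formula for the inverse Wishart law [vR88], valid for $m>k+3$, states that
$$\mathbb E\operatorname{tr}(W^{-1}HW^{-1}H)=\frac{(m-k-1)\|H\|_F^2+(\operatorname{tr}H)^2}{(m-k)(m-k-1)(m-k-3)}.$$
Using Cauchy–Schwarz and $(\operatorname{tr}H)^2\le k\|H\|_F^2$, we obtain
$$\|\partial_Hw\|_1^2\le\frac{(m-1)\|H\|_F^2}{2(m-k)(m-k-3)}\le\frac{\|H\|_F^2}N.$$

If $m\ge5N$, then $W$ is a sum of five independent Wishart matrices, each with at least $N$ degrees of freedom. So $F$ is the convolution of $f$ with five reflected Wishart densities. Put each derivative on a different factor and apply Young's inequality. ∎

**Lemma 5.3 (Rotation).** *Let $B\sim\mathcal M_N(\mathrm{Bern}(p_1),\mathrm{Bern}(p_0),S)$ with $|S|=k$. Set $r=\mathbf 1_S/\sqrt k$ and $a=\theta^2k^2/d$. Then $X$ is within total variation $C(k^2/N+N^{-1/4})$ of*
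$$Z+\sqrt a\,rs^\top,$$
*where $Z\in\mathbb R^{N\times d}$ and $s\in\mathbb R^d$ are independent and standard Gaussian. If $S=\emptyset$, then $X$ is standard Gaussian.*

*Proof.* The rows outside $S$ remain standard Gaussian after rotation, independently of the other rows. This proves the last claim.

The law of the rotated rows in $S$ depends on $X^0$ only through their Gram matrix $VV^\top+W$. Here $V$ is the $S\times S$ block of $X^0$, whose entries are i.i.d. with law $\nu$, and $W\sim\mathcal W_k(d-k)$ is independent of $V$.

*Step 1: replacing $\nu$ by $\mathcal N(\theta,1)$.* Fix $f$ and $F$ as in Lemma 5.2, and replace the entries of $V$ one at a time. As a function of a single entry $x$, the quantity $F(VV^\top)$ has the form
$$\psi(x)=F(M(x)),\qquad M(x)=M_0+(v+xe_i)(v+xe_i)^\top.$$
Here $v$ is the column containing that entry, with the entry set to zero. The pair $(M_0,v)$ is independent of $x$.

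We have $\|M'(x)\|_F\le2(\|v\|+|x|)$, $\|M''\|_F=2$ and $M'''=0$. By the chain rule,
$$\psi^{(5)}=D^5F[M',M',M',M',M']+10\,D^4F[M',M',M',M'']+15\,D^3F[M',M'',M''].$$
With $u=(\|v\|+|x|)/\sqrt N$, Lemma 5.2 gives
$$\sup_{|y|\le|x|}|\psi^{(5)}(y)|\le C\big(u^5+u^3N^{-1/2}+uN^{-1}\big).$$
All entries have bounded moments of each fixed order, and $k\le\sqrt N$. Therefore $\mathbb E[|x|^5u^j]\le CN^{-j/4}$ for $j\le5$, under either law of $x$.

Expand $\psi$ to fourth order at zero. The polynomial part has the same expectation under $\nu$ and under $\mathcal N(\theta,1)$. The remainder has expected absolute value at most $CN^{-5/4}$. Summing over the $k^2\le N$ entries and taking the supremum over $f$ shows that the replacement costs at most $CN^{-1/4}$ in total variation.

*Step 2: randomizing the length of the spike.* After the replacement, $X$ has the law of $Z+t\,r\omega^\top$, where $t=\theta k$ and $\omega$ is an independent uniform unit vector in $\mathbb R^d$. The target has the same form, with $t$ replaced by $t'=t\|s\|/\sqrt d$.

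In both models, $(I-rr^\top)X$ has the same law and is independent of $r^\top X$. The row $r^\top X$ is rotation invariant. Its squared norm is distributed as $(t+g)^2+\chi^2_{d-1}$ in the first model and as $(t'+g)^2+\chi^2_{d-1}$ in the second, where $g\sim\mathcal N(0,1)$. Lemma 5.2 for $1\times1$ matrices bounds the total variation distance by
$$\frac{\mathbb E|(t+g)^2-(t'+g)^2|}{\sqrt N}\le\frac{t^2+2t}{\sqrt N}\;\mathbb E\Big|\frac{\|s\|^2}d-1\Big|\le\frac{Ck^2}N.$$
Adding the errors from the two steps proves the lemma. ∎

### 5.2 Sequential Regression

**Lemma 5.4 (Sequential Regression).** *Let $r\in\mathbb R^N$ be a unit vector, let $0\le a\le1$, and let $X=Z+\sqrt a\,rs^\top$ as in Lemma 5.3. Then the output $G$ of Steps 3 and 4 is within total variation $CN^{-1/2}$ of $Z''+\lambda rr^\top$. Here $Z''$ is a standard Gaussian $N\times N$ matrix and*
$$\lambda=\sqrt N\sum_{t=T/2}^{T-1}\kappa_t\ \ge\ \frac{a\sqrt N}4,\qquad\kappa_t=\frac a{T+at}.$$

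*Proof.* Computing covariances shows that, given $s$, the matrices $Y_t-\sqrt{a/T}\,rs^\top$ are independent and standard Gaussian. The posterior of $s$ given $Y_1,\dots,Y_t$ is therefore
$$\mathcal N\Big(\frac{\sqrt{a/T}\;U_t^\top r}{1+at/T},\ \frac{I_d}{1+at/T}\Big).$$
It follows that, given the past, $Y_{t+1}$ has mean $\kappa_trr^\top U_t$ and independent Gaussian columns with covariance $I+\kappa_trr^\top$.

Define an *ideal process* that agrees with this one up to time $T/2$. At later times it has the same formula for the conditional mean, but has column covariance $I$. The chain rule bounds the KL divergence of the true process from the ideal one by
$$\sum_{t=T/2}^{T-1}\frac d2\big(\kappa_t-\log(1+\kappa_t)\big)\le\frac T2\cdot\frac d{4T^2}=\frac9{16N}.$$
By Pinsker's inequality, the two processes are within total variation $N^{-1/2}$.

In the true process, $U_t$ has i.i.d. centered Gaussian columns with covariance at least $tI$. The least singular value of a standard Gaussian $N\times d$ matrix is at least $\sqrt d-\sqrt N-x$, except with probability $e^{-x^2/2}$ [DS01, Theorem II.13]. Taking $x=\sqrt N$ gives $U_tU_t^\top\succeq tNI$, except with probability $e^{-N/2}$. Hence, in either process, all checks in Step 4 pass except with probability $CN^{-1/2}$.

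Now consider the ideal process, and condition on a past for which the check at time $t$ passes. The matrix $Y_{t+1}U_t^\top(U_tU_t^\top)^{-1}$ has mean exactly $\kappa_trr^\top$. It has independent Gaussian rows with covariance $(U_tU_t^\top)^{-1}$. The second term of $\Delta_t$ raises this covariance to $\frac2{TN}I$. So $\Delta_t-\kappa_trr^\top$ has i.i.d. $\mathcal N(0,\frac2{TN})$ entries, and this law does not depend on the past.

For the analysis only, define $\Delta_t$ to be a fresh sample from this same law whenever the check at time $t$ fails. The $\Delta_t$ are then independent, and $\sqrt N\sum_t\Delta_t$ has exactly the law of $Z''+\lambda rr^\top$. This sum equals the output whenever all checks pass. Finally, $\kappa_t\ge a/(2T)$ gives the lower bound on $\lambda$. ∎

### 5.3 Proof of Theorem 3.2

Apply Lemmas 5.3 and 5.4, noting that $a=\theta^2k^2/d\le1$. If $|S|=k$, then $G$ is within the stated distance of $\mathcal M_N(\mathcal N(\mu_*,1),\mathcal N(0,1),S)$, where
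$$\mu_*=\frac\lambda k\ge\frac{c_0^2}{36}\,(p_1-p_0)^2\frac k{\sqrt N}.$$
If $S=\emptyset$, apply Lemma 5.4 with $a=0$. To obtain a prescribed $\mu\le\mu_*$, multiply $G$ by $\mu/\mu_*$ and add independent Gaussian noise of variance $1-\mu^2/\mu_*^2$. ∎

## 6 Rényi Kernels

Fix constants $q\in(0,1)$ and $b\ge0$ such that $\gamma:=\log q^{-1}-b>0$. In this section we assume that
$$D_\alpha(\mathcal P\|\mathcal Q)\le b+\delta\alpha\quad\text{for all }\alpha\in[2,A],\tag{2}$$
where $A\ge4$ and $0<\delta\le\delta_0$ for a sufficiently small $\delta_0=\delta_0(\gamma)\le\min\{1,\gamma/4\}$. Set
$$\mu=2\sqrt\delta,\qquad\eta=e^{-\delta A^2/2}.$$

The input is a pair $(x,g)$. Its law is either $\mathrm{Bern}(q)\otimes\mathcal N(0,1)$, the null case, or $\mathrm{Bern}(1)\otimes\mathcal N(\mu,1)$, the planted case. Let $\zeta=q\,\bar\Phi(g)$ if $x=1$, and let $\zeta$ be uniform on $[q,1]$ if $x=0$. In the null case $\zeta$ is uniform on $[0,1]$. In the planted case its distribution function is
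$$\beta_0(u)=\begin{cases}\bar\Phi\big(\bar\Phi^{-1}(u/q)-\mu\big)&\text{if }u<q,\\1&\text{if }u\ge q.\end{cases}$$

By the Neyman–Pearson lemma, the greatest power of a randomized level-$u$ test of $\mathcal Q$ against $\mathcal P$ is
$$\beta(u)=\int_0^\infty\min\{u,\mathcal Q(L>t)\}\,dt.$$

**Lemma 6.1 (Comparison of Powers).** *Under (2), $\beta(u)\le\beta_0(u)+\eta$ for all $u\in[0,1]$.*

*Proof.* We may assume $0<u<q$. Write $u=qe^{-y}$ and $v=y+\gamma$. For $\alpha\in[2,A]$, Hölder's inequality gives
$$\beta(u)\le(ue^{D_\alpha})^{1-1/\alpha}\le\exp\big(-(1-1/\alpha)(v-\delta\alpha)\big).$$
If $v>\delta A^2$, take $\alpha=A$. This gives $\beta(u)\le\exp(-(1-1/A)^2\delta A^2)\le\eta$.

Otherwise take $\alpha=\sqrt{v/\delta}$, which lies in $[2,A]$ because $v\ge\gamma\ge4\delta$. This gives
$$\beta(u)\le e^{-y}\exp\big(2\sqrt{\delta v}-\gamma\big).\tag{3}$$
Let $z=\bar\Phi^{-1}(e^{-y})$. Then
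$$\beta_0(u)=\int_z^\infty e^{\mu t-\mu^2/2}\varphi(t)\,dt\ge e^{-y}e^{\mu z-\mu^2/2},\qquad\text{and}\qquad\beta_0(u)\ge e^{-y}.$$

If $2\sqrt{\delta v}\le\gamma$, then (3) gives $\beta(u)\le e^{-y}\le\beta_0(u)$. If not, then $v>\gamma^2/(4\delta_0)$. Since $z^2/y\to2$ as $y\to\infty$, we have $z\ge\sqrt v$ once $\delta_0$ is small enough. Therefore
$$\mu z-\mu^2/2\ge2\sqrt{\delta v}-2\delta\ge2\sqrt{\delta v}-\gamma,$$
and (3) again gives $\beta(u)\le\beta_0(u)$. ∎

The following algorithm turns this comparison into an efficient map.

> **Algorithm** RÉNYI-KERNEL
>
> *Input:* $(x,g)$ and an integer $M$.
>
> 1. Compute $\zeta$ and set $J=\lceil M\zeta\rceil$. Let $v_j=\beta_0(j/M)-\beta_0((j-1)/M)$ for $j\in[M]$.
> 2. Draw $y_1,\dots,y_M$ independently from $\mathcal Q$. Set $w_i=L(y_i)/\sum_jL(y_j)$, or take $w$ uniform if the sum is zero.
> 3. By linear programming, find a doubly stochastic matrix $\Pi$ that minimizes $\|w-\Pi v\|_1$ to within $1/M$.
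> 4. Choose $i$ with probability $\Pi_{iJ}$ and output $y_i$.

**Lemma 6.2 (Rényi Kernels).** *Under (2), this algorithm uses $\mathrm{poly}(M)$ time and oracle calls. In the null case its output has law exactly $\mathcal Q$. In the planted case its output is within total variation $\eta+CM^{-1/2}$ of $\mathcal P$, where $C$ depends only on $q$.*

*Proof.* The linear program can be solved in polynomial time after rounding its data to accuracy $M^{-3}$. In the null case $J$ is uniform. So the chosen index is uniform and independent of the samples, and the output has law $\mathcal Q$.

In the planted case $J$ has law $v$, so given the samples the chosen index has law $\Pi v$. Let $\hat{\mathcal Q}$ be the empirical law of the samples, and set
$$\xi=\int_0^\infty|\hat{\mathcal Q}(L>t)-\mathcal Q(L>t)|\,dt.$$
By (2), $\mathbb E_{\mathcal Q}L^3=e^{2D_3}\le C$. Markov's inequality then gives
$$\mathbb E\xi\le M^{-1/2}\int_0^\infty\sqrt{\mathcal Q(L>t)}\,dt\le CM^{-1/2}.$$

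Put $\bar w_i=L(y_i)/M$. Then $\|w-\bar w\|_1=|\sum_i\bar w_i-1|\le\xi$. For any set $E$ of $j$ indices, Lemma 6.1 gives
$$\sum_{i\in E}w_i\le\xi+\int_0^\infty\min\{j/M,\hat{\mathcal Q}(L>t)\}\,dt\le\beta(j/M)+2\xi\le\sum_{i=1}^jv_i+\eta+2\xi.\tag{4}$$

By the minimax theorem,
$$\min_\Pi\tfrac12\|w-\Pi v\|_1=\max_{f\in[0,1]^M}\min_\Pi\langle f,w-\Pi v\rangle.$$
Given $f$, let $\Pi$ be the permutation that places $v_j$ at the $j$th largest coordinate of $f$. Writing $f=\int_0^1\mathbf 1\{f>t\}\,dt$ and applying (4) to each level set bounds the inner product by $\eta+2\xi$.

Finally, $\mathbb E\sum_i\bar w_i\mathbf 1\{y_i\in F\}=\mathcal P(F)$ for every measurable set $F$. The output is therefore within $\eta+3\,\mathbb E\xi+1/M$ of $\mathcal P$. ∎

## 7 Average-Case Reduction to Submatrix Detection

We now prove Theorem 3.1. It suffices to show that every infinite set of values of $n$ has an infinite subset along which the problem is hard. We therefore pass to subsequences freely.

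### 7.1 Choice of Parameters

In both cases of the theorem, there are positive integers $\ell=\omega(k^2/n)$ and a sequence $\delta\to0$ such that
$$D_\alpha\big(\mathcal P^{\otimes\ell^2}\|\mathcal Q^{\otimes\ell^2}\big)=\ell^2D_\alpha\le b+\delta\alpha\qquad\text{for all }\alpha\in[2,A_n].\tag{5}$$
In the second case, take $\ell=1$. In the first case, take $b=0$ and $\ell=\lceil w_n\max\{1,k^2/n\}\rceil$, where $w_n\to\infty$ and $w_n^2\epsilon_n\to0$. Since $A_n=\omega(\sqrt{\log n})$, we may increase $\delta$ so that $\delta A_n^2\ge6\log n$ while keeping $\delta\to0$.

Suppose first that $k\ge n^{3/4}$. Then detection is statistically impossible, by the second-moment computation used in [HWX15, BBH19]. Indeed, (5) gives $\chi^2=o(n^2/k^4)$, and hence $k\chi^2\to0$. Let $H$ be the size of the intersection of two independent uniform $k$-sets. The second moment of the likelihood ratio of $H_1$ to $H_0$ is
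$$\mathbb E(1+\chi^2)^{H^2}\le e^{2\chi^2k^4/n^2}\;\mathbb E\,e^{2\chi^2(H-k^2/n)^2}.$$
Hoeffding's inequality for sampling without replacement gives $\mathbb P[|H-k^2/n|>t]\le2e^{-2t^2/k}$. So both factors tend to one, and the total variation distance between the hypotheses tends to zero.

We may thus assume $k<n^{3/4}$. Decreasing $\ell$ if necessary, we may also assume $\ell\le n^{0.6}$. Set $N=\lfloor n/\ell\rfloor$, so that $n=\mathrm{poly}(N)$.

Let $q=\sqrt p$. Since $b<\frac12\log p^{-1}$, we can fix $q_1\in(q,e^{-b})$. Set $q_2=q/q_1<1$. With $c$ as in Theorem 3.2, choose $\sigma\to0$ slowly enough that
$$c(1-q_2)^2\sigma\ge2\sqrt\delta\qquad\text{and}\qquad\sigma^2\ell n/k^2\to\infty.$$
Finally, set
$$k_0=\lceil\sigma\sqrt N\rceil,\qquad K=k_0\ell,\qquad N_0=\lfloor qN/2\rfloor.$$
Then $k_0=o(\sqrt{N_0})$ and $K\ge\sigma\sqrt{n\ell/2}=\omega(k)$.

### 7.2 Proof of Theorem 3.1

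> **Algorithm** CLIQUE-TO-SUBMATRIX
>
> *Input:* an instance of $\mathrm{PC}(N_0,k_0,p)$.
>
> 1. Apply Lemma 4.1 to obtain an $N\times N$ binary matrix.
> 2. Split each bit, obtaining matrices $B^1$ and $B^2$ with null densities $q_1$ and $q_2$.
> 3. Apply Theorem 3.2 to $B^2$, with $(p_1,p_0)=(1,q_2)$ and $\mu=2\sqrt\delta$, to obtain $G$.
> 4. Replace each pair $(B^1_{ij},G_{ij})$ by an $\ell\times\ell$ block. To do so, run RÉNYI-KERNEL for $(\mathcal P^{\otimes\ell^2},\mathcal Q^{\otimes\ell^2})$ with Bernoulli parameter $q_1$ and $M=n^6$.
> 5. Pad the result to size $n\times n$ with samples from $\mathcal Q$, and permute the indices uniformly at random.

Step 1 incurs error $o(1)$ by Lemma 4.1. Condition on the planted set $S\subseteq[N]$, which is empty under $H_0$. The matrices $B^1$ and $B^2$ are then independent.

Our choice of $\sigma$ allows Theorem 3.2 to be applied in Step 3, with error $O(k_0^2/N+N^{-1/4})=o(1)$. Up to these errors, the pairs $(B^1_{ij},G_{ij})$ are independent. They have law $\mathrm{Bern}(1)\otimes\mathcal N(\mu,1)$ on $S\times S$, and law $\mathrm{Bern}(q_1)\otimes\mathcal N(0,1)$ elsewhere.

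Lemma 6.2 applies in Step 4 by (5). Blocks outside $S\times S$ have exactly the law $\mathcal Q^{\otimes\ell^2}$. Each of the at most $k_0^2\le n$ other blocks is within $Cn^{-3}$ of $\mathcal P^{\otimes\ell^2}$. After Step 5, the two hypotheses have therefore been mapped to within $o(1)$ of
$$\mathcal Q^{\otimes n\times n}\qquad\text{and}\qquad\mathcal M_n(\mathcal P,\mathcal Q,K).$$

The reduction runs in time $\mathrm{poly}(n)=\mathrm{poly}(N_0)$. Pass to a subsequence along which $N_0$ is strictly increasing. A test for $\mathrm{SSD}(n,K,\mathcal P,\mathcal Q)$ with nonvanishing advantage would then contradict Conjecture 2.2. Since $k=o(K)$, Lemma 4.2 completes the proof. ∎

## 8 The Universality Class UC-R and Other Examples

**Proof of Corollary 3.4.** Hardness is the first case of Theorem 3.1. For the algorithm, let
$$f=\frac{L-1}{L+1},\qquad\Delta=\mathbb E_{\mathcal Q}\frac{(L-1)^2}{L+1}.$$
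Then $\mathbb E_{\mathcal P}f-\mathbb E_{\mathcal Q}f=\Delta$ and $\mathbb E_{\mathcal P}f^2+\mathbb E_{\mathcal Q}f^2=\Delta$. So the sum of $f$ over all entries has variance at most $n^2\Delta$ under each hypothesis, and its two means differ by $k^2\Delta$. By Chebyshev's inequality, thresholding at the midpoint has error at most $8n^2/(k^4\Delta)$.

By Cauchy–Schwarz,
$$(\chi^2)^2\le\Delta\cdot\mathbb E_{\mathcal Q}[(L-1)^2(L+1)]\le\Delta\,(e^{2D_3}-1).$$
In UC-R we have $e^{2D_3}-1=O(d_{\rm KL})$, while $\chi^2\ge d_{\rm KL}$ always holds. Hence $\Delta=\Omega(d_{\rm KL})$ and the error tends to zero. ∎

**Proof of Corollary 3.5.** For Gaussians, $D_\alpha=\alpha\mu^2/2$. Apply the first case of Theorem 3.1. ∎

**Exponential families.** Fix $\mathcal Q$ and a nonconstant statistic $h$ whose log-moment generating function $\Psi$ is finite near zero. Let $L=\exp(\theta h-\Psi(\theta))$ with $\theta\to0$, and assume the pair is computable. Then $d_{\rm KL}\sim\Psi''(0)\theta^2/2$. Since $\Psi(\alpha\theta)-\alpha\Psi(\theta)$ vanishes at $\alpha=0$ and $\alpha=1$,
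$$D_\alpha=\frac{\Psi(\alpha\theta)-\alpha\Psi(\theta)}{\alpha-1}\le\frac{\alpha\theta^2}2\sup_{|t|\le\alpha|\theta|}\Psi''(t).$$
The pair is therefore in UC-R whenever $\Psi''$ is bounded, as it is for Gaussian or bounded $h$. For every such family, including the Poisson and Gamma families, it is in UC-R if $\theta=o(1/\sqrt{\log n})$. In these cases the barrier for $k=\Omega(\sqrt n)$ lies at $|\theta|\asymp n/k^2$.

**The class UC-A.** Pairs in the class UC-A of [BBH19] satisfy $E_{\mathcal P}(n^\epsilon d_{\rm KL})=\Omega(n^\epsilon d_{\rm KL}\log n)$ for each $\epsilon\in(0,1)$. By (1), $D_\alpha\le n^\epsilon d_{\rm KL}$ up to an order $\Omega(\log n)$. Theorem 3.1 thus gives their lower bound for UC-A from any single density, where their proof needs a density $p(\epsilon)$.

**Proof of Corollary 3.6.** Take $\mathcal P=\mathrm{Bern}(Rq)$ and $\mathcal Q=\mathrm{Bern}(q)$. The entries above the diagonal of an SSD instance form a PDS instance, so it suffices to prove that SSD is hard. Since $L\le R$ and $\mathbb E_{\mathcal Q}L^\alpha\le1+qR^\alpha$,
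$$D_\alpha\le\min\{\log R,\ qR^\alpha\}\qquad(\alpha\ge2).$$

In the first case, let $\alpha_0=\log(1/q)/(2\log R)$. Then $D_\alpha\le\sqrt q$ for $2\le\alpha\le\alpha_0$. For $\alpha\ge\alpha_0$ we have $D_\alpha\le2\alpha\log^2R/\log(1/q)$. Thus $D_\alpha=o(\alpha)$ uniformly in $\alpha\ge2$.

In the second case, let $A_n=\log(1/\Lambda)/(2\log R)=\omega(\sqrt{\log n})$. For $2\le\alpha\le A_n$ we have $D_\alpha\le\sqrt\Lambda\,\min\{1,n^2/k^4\}$. In both cases Theorem 3.1 applies.

Finally, suppose that densest $k$-subgraph can be approximated within a factor $\rho=\exp(o(\sqrt{\log n}))$. Take $k=\lceil n^{1/3}\rceil$, $q=n^{-1/4}$ and $R=8\rho$. Under $H_0$, a Chernoff bound and a union bound show that every $k$-set spans at most $k^2q$ edges, except with probability $n^ke^{-k^2q/6}=o(1)$. Under $H_1$, the planted set spans at least $Rk^2q/4=2\rho k^2q$ edges with probability $1-o(1)$. The approximation algorithm would distinguish the hypotheses, contradicting the first case. ∎

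## 9 Further Questions

The strongest statement one could hope for drops all higher-order conditions: planted clique should imply hardness whenever $\chi^2(\mathcal P\|\mathcal Q)=o(\min\{1,n^2/k^4\})$. We do not prove this. Three gaps remain.

- **Polynomial likelihood ratios.** The statement above includes planted dense subgraph with $k=n^{1/3}$, $q=n^{-1/4}$ and $R=n^{1/10}$, which lies in the log-density regime of [BCCFV10]. It would therefore give polynomial-factor hardness of densest $k$-subgraph from planted clique. Our method stops at ratios $\exp(o(\sqrt{\log n}))$.
- **Gaussians with constant mean.** Corollary 3.5 is tight for $k=\Omega(\sqrt n)$. For $k\le n^{1/2-\epsilon}$, the range $\Omega(1)\le\mu\le o(\sqrt{\log n})$ remains open. Theorem 3.2 cannot reach it, because the mean it produces is proportional to $k/\sqrt N$.
- **The exact barrier for sparse graphs.** For $k=\Omega(\sqrt n)$ and constant $R$, Corollary 3.6 requires $k^4q/n^2\le\exp(-\omega(\sqrt{\log n}))$. Does $k^4q/n^2\to0$ suffice?
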